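\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\rt}{\operatorname{root}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Uncomputability for weak Sidon sets]{The growth rate of weak Sidon sets\\ in powers of a finite semigroup is uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}
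\maketitle

\begin{quote}
{\small {\bf Abstract:} Let $\circ$ be a binary operation on a finite alphabet $\Sigma$, applied coordinatewise to words of length $n$. A set of words is a weak Sidon set if it contains no four distinct words with $x\circ y=x'\circ y'$. Binary $B_2$-codes and weakly union-free families are classical examples, and the basic problem is to find the exponential growth rate of the largest such set.

We prove that no algorithm approximates this rate from the table of the operation, not even within an arbitrarily large additive constant. This remains true for finite semigroups and for polynomials in two variables over prime fields. In particular, the rate has no computable single-letter formula.

The proof shows that, for suitable operations, a nearly extremal set gives rise to a tuple of permutations with prescribed local behaviour. The theorem of Bowen, Chapman, Lubotzky and Vidick on subgroup tests then applies.}
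\end{quote}

\section{Introduction and main results}\label{sec-intro}

\subsection{Introduction.}

Let $\Sigma$ and $\Xi$ be finite sets. We call any map $\circ\colon\Sigma\times\Sigma\to\Xi$ an {\it operation}, and we apply it to words in $\Sigma^n$ coordinate by coordinate. A set $A\subset\Sigma^n$ is a {\it weak Sidon set\/} if the equation
\begin{equation}\label{sidon}
x\circ y=x'\circ y'
\end{equation}
has no solution in four distinct words $x,y,x',y'\in A$. Write $S_n(\circ)$ for the largest cardinality of such a set. Our subject is the {\it Sidon capacity\/}
\begin{equation}\label{capdef}
\Capa(\circ)=\limsup_{n\to\infty}\frac1n\log S_n(\circ).
\end{equation}
All logarithms and entropies are to the base $2$.

Two operations on $\Sigma=\{0,1\}$ have a long history. For integer addition one obtains the binary $B_2$-codes. Lindstr\"om \cite{Li69} showed that their capacity is at least $1/2$, and the upper bound $0.5753$ is due to Cohen, Litsyn and Z\'emor \cite{CLZ01}. For $x\circ y=\max\{x,y\}$ one obtains the weakly union-free families. Here the lower bound $1/3$ is due to Frankl and F\"uredi \cite{FF84} and the upper bound $1/2$ to Coppersmith and Shearer \cite{CS98}. Sidon sets for non-commutative operations were studied by Babai and S\'os \cite{BS85}.

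Bounds for problems of this type usually come from optimising an entropy over distributions on a bounded number of letters. One may ask whether some refinement of this method, or indeed any method, determines $\Capa(\circ)$ for every operation. We show that the answer is no. An algorithm that approximates $\Capa(\circ)$ within any fixed additive error would solve the halting problem (Theorem~\ref{main}). The same holds if $\circ$ is required to be the multiplication of a semigroup, or a polynomial over a prime field (Theorem~\ref{main2}).

We turn to earlier work. The best-known question of this kind concerns constraints on pairs of words: Alon and Lubetzky \cite[Question~6]{AL06} asked whether one can decide if the Shannon capacity of a graph exceeds a given value. We treat the analogous question for the four-word constraint \eqref{sidon}. We know of no earlier treatment of it, and our theorem does not answer the question for graphs. For codes that avoid given difference patterns, Blondel, Jungers and Protasov \cite{BJP06} obtained approximation algorithms for the capacity, and NP-hardness results. In extremal graph theory, Hatami and Norine \cite{HN11} proved that linear inequalities between homomorphism densities are undecidable. The optimal values in that problem can nevertheless be approximated to any precision.

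The closest results come from information theory. Undecidability of network coding and of conditional information inequalities was proved by Li \cite{Li23}; see also K\"uhne and Yashfe \cite{KY22}. Wydaeghe \cite{Wy26} used the theorem ${\rm MIP}^*={\rm RE}$ of \cite{JNVWY} to construct a Gaussian network with uncomputable capacity. His introduction describes further recent uncomputability results for discrete relay and interference channels, including one-sided and deterministic ones. We share with \cite{Wy26} the plan of extracting an almost perfect solution of an undecidable problem from an almost optimal code. Those channel results concern vanishing error probability, and each sender has its own codebook. In \eqref{sidon}, both factors come from one set, and a single bad quadruple is forbidden.

Our source of undecidability is the work of Bowen, Chapman, Lubotzky and Vidick \cite{BCLV} and of Bowen, Chapman and Vidick \cite{BCV} on the Aldous--Lyons conjecture. We also use Marton's transportation inequality \cite{Ma86} and the theorem of Friedgut, Kalai and Naor \cite{FKN02}. The large sets that we construct avoid \eqref{sidon} because every solution has $y=y'$. This way of avoiding solutions in distinct variables goes back to an example of Ruzsa \cite{Ru93} for linear equations; see also \cite{Bu08}. In effect, it treats the left factor as interference in a deterministic channel, as in \cite{EC82}.

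The paper is organised as follows. Section~\ref{sec-result} states the main theorem, and Section~\ref{sec-remarks} derives its variants. In Section~\ref{sec-rigid} we show how permutations can be recovered from one inequality between Hamming distances. Section~\ref{sec-proof} builds this inequality into an operation and proves the main theorem. The results that we quote are stated in the Appendix, Section~\ref{sec-app}.

\subsection{Uncomputability of the Sidon capacity.}\label{sec-result}

An operation is presented by its table. Turing machines are always run on the empty input.

\begin{theorem}[Reduction from the halting problem]\label{main}
There is an algorithm which, given a Turing machine and $\Gamma\in\N$, outputs an operation $\circ$ and an integer $R$ with the following properties.
\begin{enumerate}
\item[(i)] If the machine halts, then $\lim_{n\to\infty}\frac1n\log S_n(\circ)=R$.
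\item[(ii)] If the machine does not halt, then $\Capa(\circ)\le R-\Gamma$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec-proof}, with an outline in Section~\ref{sec-outline}. Since (i) asserts a limit, nothing changes if the capacity is defined with $\liminf$ in place of $\limsup$.

The mechanism is the following. A letter of our alphabet has many fields. A set of rate $R$ is obtained by letting some fields vary freely and making the others copies of them, with the coordinates permuted. The alphabet and the operation impose local conditions on these permutations. The length $n$ is the size of the set on which they act, up to a factor $2$, and there is no computable bound on the size needed to meet the conditions. Most of the work consists in showing that every weak Sidon set of rate close to $R$ yields such permutations.

\subsection{Extensions and remarks.}\label{sec-remarks}

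The operation may be taken from either of two familiar classes.

\begin{theorem}[Semigroups and polynomials]\label{main2}
Theorem~\ref{main}, with the conclusion of {\rm(i)} replaced by $\liminf_{n\to\infty}\frac1n\log S_n(\circ)\ge R$, remains true under either of the following additional requirements.
\begin{enumerate}
\item[(a)] The operation is the multiplication of a finite semigroup.
\item[(b)] The operation is a polynomial map $\F_p\times\F_p\to\F_p$, where the prime $p$ is part of the output.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with an observation. Let $A$ be a weak Sidon set for some operation $*$, and let $\psi\colon A\to\Sigma^k$ be a map such that $x*y$ is a function of $\psi(x)\circ\psi(y)$ for $x,y\in A$. Then
\begin{equation}\label{plus2}
|A|\le S_k(\circ)+2,
\end{equation}
where $S_0=1$. Indeed, a solution in four distinct words of $\psi(A)$ lifts to one in $A$, so $|\psi(A)|\le S_k(\circ)$. Also, $A$ cannot contain four distinct words with $\psi(x)=\psi(x')$ and $\psi(y)=\psi(y')$. Hence at most one fibre of $\psi$ has more than one element, and that fibre has at most three.

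Now take $\circ\colon\Sigma\times\Sigma\to\Xi$ and $R$ from Theorem~\ref{main}, applied with $\Gamma+1$.

(a) On the disjoint union $\Scal=\Sigma\sqcup\Xi\sqcup\{0\}$, put $x*y=x\circ y$ if $x,y\in\Sigma$, and $x*y=0$ otherwise. Every product of three elements is $0$, so $*$ is associative. Clearly $S_n(*)\ge S_n(\circ)$. Conversely, split a weak Sidon set in $\Scal^n$ into at most $2^n$ parts, according to the set of coordinates whose entries lie in $\Sigma$. Apply \eqref{plus2} to each part, with $\psi$ the restriction to these coordinates. The sequence $S_k(\circ)$ is non-decreasing, as one sees by appending a fixed letter. Therefore $S_n(*)\le2^n(S_n(\circ)+2)$, and $\Capa(*)\le\Capa(\circ)+1$.

(b) Choose a prime $p\ge\max\{|\Sigma|,|\Xi|\}$, a surjection $\psi\colon\F_p\to\Sigma$ and an injection $\chi\colon\Xi\to\F_p$. Put $x*y=\chi(\psi(x)\circ\psi(y))$. This is a polynomial map, by interpolation. Choosing one preimage of each letter gives $S_n(*)\ge S_n(\circ)$, and \eqref{plus2} gives $S_n(*)\le S_n(\circ)+2$.
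\end{proof}

\begin{cor}\label{cor}
Fix $\Gamma\in\N$. No algorithm takes the multiplication table of a finite semigroup and returns a rational number within $\Gamma$ of its Sidon capacity. The same holds for polynomials in two variables over prime fields.
\end{cor}

\begin{proof}
Apply Theorem~\ref{main2} with $2\Gamma+1$. The returned number would be at least $R-\Gamma$ exactly when the machine halts.
\end{proof}

Two consequences are immediate. Since $S_n$ is computable for each $n$, one cannot compute from the semigroup a length $n$ at which $\frac1n\log S_n$ is within $\Gamma$ of the capacity. Moreover, consider any effectively given formula that maximises a rational combination of entropies over distributions on finite sets of computable size. Its value can be approximated on a grid, so it cannot equal the capacity for all semigroups, even up to a bounded error.

We also record the limits of the result. Our operations are not commutative and their alphabets are large, so we learn nothing about the two binary examples above. The proof also needs solutions with $y=y'$ and $x\ne x'$ to be permitted. It does not apply to the stronger requirement that a product determine both of its factors.

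\section{Identification of permutations from distances}\label{sec-rigid}

The aim of this section is Proposition~\ref{rigid}. We first put the undecidable problem into a form that only asks for points to be fixed.

\subsection{Clause systems.}

Let $F(G)$ be the free group on a finite set $G$, and denote its identity by $e$. A {\it clause system\/} consists of $G$, a marked generator $j\in G$, and finitely many {\it clauses}. A clause is a non-empty finite sequence $(w_1,\dots,w_k)$ in $F(G)$. An {\it action\/} on a non-empty finite set $I$ is a homomorphism $\sigma\colon F(G)\to\Sym(I)$. A point $p\in I$ {\it violates\/} a clause if $\sigma(w_l)p\ne p$ for all $l\le k$. We write $\df(\sigma)$ for the proportion of points that violate at least one clause.

\begin{lemma}\label{clauses}
From a Turing machine one can compute a clause system and a rational $\gamma\in(0,1]$ such that the following hold.
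\begin{enumerate}
\item[(i)] If the machine halts, there is an action $\sigma$ with $\df(\sigma)=0$ for which $\sigma(j)$ is an involution without fixed points.
\item[(ii)] Otherwise, $\df(\sigma)\ge\gamma$ for every action for which $\sigma(j)$ has no fixed points.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $G_0,K_0,\mathcal A$ and $\gamma$ from Theorem~\ref{BCLV}. Obtain $G$ from $G_0$ by adding the generator $j$ and generators $t_{w,l}$ for $w\in K_0$ and $l\in\{1,2,3\}$. For each $B\subset K_0$ with $B\notin\mathcal A$, introduce the clause that lists
$$
w\quad(w\in K_0\setminus B)\qquad\mbox{and}\qquad w^{-1}t_{w,l}\,j\,t_{w,l}^{-1}\quad(w\in B,\ l=1,2,3).
$$
For a point $p$, put $B_p=\{w\in K_0\colon\sigma(w)p=p\}$.

Suppose that $\sigma(j)$ has no fixed points. Then its conjugates have none. If $B_p\notin\mathcal A$, it follows that $p$ violates the clause belonging to $B_p$. This gives (ii).

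If the machine halts, take an action of $F(G_0)$ with $B_p\in\mathcal A$ for every $p$. Passing to two disjoint copies, we may assume that the number of points is even. Let $\sigma(j)$ be any involution without fixed points. For $w\in K_0$, the pairs $\{p,\sigma(w)p\}$ with $\sigma(w)p\ne p$ form a graph of maximum degree at most two, which is a union of three matchings. Extend each of them to a perfect matching of the point set. This is an involution conjugate to $\sigma(j)$, so we can choose $\sigma(t_{w,l})$ such that the $l$-th one equals $\sigma(t_{w,l}\,j\,t_{w,l}^{-1})$.

Now let $B\notin\mathcal A$ and let $p$ be any point. Since $B\ne B_p$, either some $w\in K_0\setminus B$ fixes $p$, or some $w\in B$ moves $p$. In the second case $\sigma(w)p=\sigma(t_{w,l}\,j\,t_{w,l}^{-1})p$ for some $l$. In both cases $p$ does not violate the clause belonging to $B$. This gives (i).
\end{proof}

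\subsection{Masks and tests.}\label{sec-masks}

Fix a clause system. Let $r\ge2$ be at least the length of every clause, and write $[r]=\{1,\dots,r\}$. Let $K\subset F(G)$ be a ball about $e$ in the word metric, of radius at least one, that contains all entries of all clauses.

A {\it mask\/} is an array $\mu=(\mu^{\nu,g}(\iota))$ of signs $\pm1$, indexed by $\nu\in[r]$, $g\in K$ and $\iota\in\{0,1\}$, that satisfies the following for both values of $\iota$:
\begin{enumerate}
\item[(M1)] $\mu^{1,j}(\iota)=\mu^{1,e}(1-\iota)$;
\item[(M2)] for every clause $(w_1,\dots,w_k)$ there is $l\le k$ with $\mu^{l,w_l}(\iota)=\mu^{l,e}(\iota)$.
\end{enumerate}
The set $\Mcal$ of masks contains the constant arrays, and $\log|\Mcal|\le2r|K|$.

For $n\in\N$ put
$$
I=[n]\times\{0,1\},\qquad N=|I|=2n,\qquad V=[r]\times I.
$$
For $p=(i,\iota)\in I$ write $\bar p=(i,1-\iota)$. We regard a word $M\in\Mcal^n$ as a family of functions $M^{\nu,g}\colon I\to\{\pm1\}$. Its {\it root\/} is $\rt(M)=(M^{\nu,e})_{\nu\in[r]}\in\{\pm1\}^V$.

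A {\it test\/} $\tau$ assigns to $M$ two functions $\alpha_\tau(M),\beta_\tau(M)\colon I\to\{\pm1\}$. There is a {\it linear\/} test $\tau=(\nu,g)$ for every $\nu\in[r]$ and $g\in K\setminus\{e\}$, given by
\begin{equation}\label{lintest}
\alpha_\tau(M)=M^{\nu,e},\qquad\beta_\tau(M)=M^{\nu,g}.
\end{equation}
There is a {\it quadratic\/} test $\tau=(\nu,g,h)$ whenever $2\le\nu\le r$ and $g,h,gh\in K$, given by the pointwise products
\begin{equation}\label{quadtest}
\alpha_\tau(M)=M^{1,e}M^{\nu,g},\qquad\beta_\tau(M)=M^{1,h}M^{\nu,gh}.
\end{equation}
Number all tests as $\tau=1,\dots,m$ and give them the weights
$$
\omega_\tau=(m+1)^{m+1}+(m+1)^\tau.
$$
These weights will let us separate the tests after they have been added up.

\begin{lemma}\label{weights}
Let $J\subset[m]$, and let $k_1,\dots,k_m$ be non-negative integers with $\sum_\tau k_\tau\omega_\tau=\sum_{\tau\in J}\omega_\tau$. Then $k_\tau=1$ for $\tau\in J$ and $k_\tau=0$ otherwise.
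\end{lemma}

\begin{proof}
Put $B=(m+1)^{m+1}$. The right side is smaller than $(m+1)B$, so $\sum_\tau k_\tau\le m$. Hence $\sum_\tau k_\tau(m+1)^\tau$ and $\sum_{\tau\in J}(m+1)^\tau$ are both smaller than $B$. They are congruent modulo $B$, and therefore equal. Now compare digits in base $m+1$.
\end{proof}

Let $\Lambda\in\N$ be a parameter. The {\it multiplicity\/} $\kappa_\tau$ is $\Lambda\omega_\tau$ for a linear test and $\omega_\tau$ for a quadratic one. For $M,\widetilde M\in\Mcal^n$ put
\begin{equation}\label{ddef}
d_\alpha(M,\widetilde M)=\sum_\tau\kappa_\tau\,\big|\{p\in I\colon\alpha_\tau(M)(p)\ne\alpha_\tau(\widetilde M)(p)\}\big|,
\end{equation}
and define $d_\beta$ in the same way.

\begin{prop}[Rigidity]\label{rigid}
From the clause system one can compute $\Lambda,C_*\in\N$ with the following property. Let $n\in\N$ and $\eps\in(0,1]$, and let $M$ be a random element of $\Mcal^n$ such that
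\begin{enumerate}
\item[(a)] $H(\rt(M))\ge(r-\eps)N$;
\item[(b)] $\E\big[d_\alpha(M,\widetilde M)-d_\beta(M,\widetilde M)\big]\le\eps N$ for every coupling of $M$ with a copy $\widetilde M$ of itself.
\end{enumerate}
Then there is an action $\sigma$ on $I$ with $\sigma(j)p=\bar p$ for all $p$ and $\df(\sigma)\le C_*\sqrt\eps$.
\end{prop}

\subsection{Proof of Proposition~\ref{rigid}.}

There are four steps. We first rewrite (b) in terms of Fourier coefficients. We then show that the functions $M^{\nu,g}$ are close to permuted copies of the root, with an error linear in a certain quantity $\lambda$. This linearity allows us to bound $\lambda$ in the third step. In the last step we read off the relations between the permutations.

The letters $C,C_1,C_2$ denote constants that can be computed from the clause system alone, and $C$ may change from line to line. They never depend on $n$, $\eps$ or $M$. Until $\Lambda$ is fixed in Step~3, they do not depend on $\Lambda$ either.

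\medskip\noindent{\it Step 1: Fourier form of the hypothesis.}
By (a) and Theorem~\ref{marton}, we can couple $M$ with a uniform $U=(U^\nu)_{\nu\in[r]}\in\{\pm1\}^V$ so that the expected Hamming distance between $U$ and $\rt(M)$ is at most $N\sqrt{r\eps}$.

A {\it field\/} is a random function $W\colon I\to\{\pm1\}$ determined by $(M,U)$. Put $\dist(W,W')=\frac1N\sum_{p}\P(W(p)\ne W'(p))$. Then
\begin{equation}\label{rootclose}
\dist(M^{\nu,e},U^\nu)\le\sqrt{r\eps},\qquad\nu\in[r].
\end{equation}
For $J\subset V$ let $\widehat W_p(J)=\E[W(p)\prod_{v\in J}U(v)]$, and define
$$
\Phi_W(\theta)=\frac1N\sum_{p\in I}\sum_{J\subset V}\widehat W_p(J)^2\prod_{v\in J}\theta(v),\qquad\theta\in[-1,1]^V.
$$

This polynomial has the following meaning for $\theta\in\{\pm1\}^V$. Put $\widetilde U=\theta U$, which is again uniform. Given $U$, draw $M$ and $\widetilde M$ independently from the conditional law of the mask word at $U$ and at $\widetilde U$, respectively. Then $(\widetilde M,\widetilde U)$ is a copy of $(M,U)$. If $\widetilde W$ is the corresponding copy of $W$, Parseval's identity gives
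\begin{equation}\label{Phicorr}
\Phi_W(\theta)=\frac1N\sum_{p\in I}\E\big[W(p)\widetilde W(p)\big]=1-\frac2N\,\E\big|\{p\colon W(p)\ne\widetilde W(p)\}\big|.
\end{equation}
A multilinear polynomial attains its extrema over $[-1,1]^V$ at vertices. Therefore \eqref{Phicorr} implies
\begin{equation}\label{lip}
|\Phi_W(\theta)-\Phi_{W'}(\theta)|\le4\dist(W,W'),\qquad\theta\in[-1,1]^V.
\end{equation}
In the same way, (b) implies that $\sum_\tau\kappa_\tau(\Phi_{\beta_\tau(M)}-\Phi_{\alpha_\tau(M)})\le2\eps$ on $[-1,1]^V$. Introduce
$$
L=\sum_{\tau=(\nu,g)\text{ linear}}\omega_\tau\big(\Phi_{M^{\nu,g}}-\Phi_{U^\nu}\big),\qquad
Q=\sum_{\tau\text{ quadratic}}\omega_\tau\big(\Phi_{\beta_\tau(M)}-\Phi_{\alpha_\tau(M)}\big).
$$
Using \eqref{rootclose} and \eqref{lip}, we obtain
\begin{equation}\label{master}
\Lambda L(\theta)+Q(\theta)\le C_1\Lambda\sqrt\eps,\qquad\theta\in[-1,1]^V.
\end{equation}

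Call the sets $\{\nu\}\times I$ the {\it blocks\/} of $V$. Let $\Theta$ be the compact set of those $\theta\in[-1,1]^V$ that are constant on each block, with at most one exceptional block. Put
$$
\lambda=\max_{\theta\in\Theta}L(\theta).
$$
Note that $\lambda\ge L(0)\ge0$.

\medskip\noindent{\it Step 2: Approximation by permutations.}
We claim that there are $\pi_{\nu,g}\in\Sym(I)$ and deterministic signs $\xi_{\nu,g}(p)$ such that the fields
\begin{equation}\label{Zdef}
Z^{\nu,g}(p)=\xi_{\nu,g}(p)\,U^\nu(\pi_{\nu,g}p)
\end{equation}
satisfy
\begin{equation}\label{Zclose}
\dist(M^{\nu,g},Z^{\nu,g})\le C\lambda,\qquad\nu\in[r],\ g\in K\setminus\{e\}.
\end{equation}

For a field $W$ let $\delta_p=1-\sum_{v\in V}\widehat W_p(\{v\})^2$, and let $\delta(W)$ be the average of $\delta_p$ over $p\in I$. Evaluate $\Phi_W$ at $\theta\equiv-\frac12$. Sets $J$ of even size contribute non-negative terms. For odd $|J|\ge3$ the monomial is at least $-\frac18$. Since $\sum_J\widehat W_p(J)^2\le1$, we get
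$$
\Phi_W(-\tfrac12)\ge-\tfrac12\big(1-\delta(W)\big)-\tfrac18\delta(W)=-\tfrac12+\tfrac38\delta(W).
$$
On the other hand, $\Phi_{U^\nu}(-\frac12)=-\frac12$. All summands of $L(-\frac12)$ are thus non-negative, and $\delta(M^{\nu,g})\le\frac83\lambda$ for $g\ne e$.

Fix $W=M^{\nu,g}$ and $p\in I$, and put $\ell=\sum_v\widehat W_p(\{v\})U(v)$. Then $\E(W(p)-\ell)^2=\delta_p$. With the convention $\sgn0=1$, the sign of $\ell$ is a nearest point to $\ell$ in $\{\pm1\}$. Hence $\E(\sgn\ell-\ell)^2\le\delta_p$, so the Boolean function $\sgn\ell$ of $U$ has Fourier weight at least $1-\delta_p$ on singletons. Also $\P(W(p)\ne\sgn\ell)\le\delta_p$, because $|W(p)-\ell|\ge1$ on this event. By Theorem~\ref{FKN} there are $\varphi_{\nu,g}(p)\in V$ and a sign $\xi_{\nu,g}(p)$ with
\begin{equation}\label{dict}
\P\big(M^{\nu,g}(p)\ne\xi_{\nu,g}(p)\,U(\varphi_{\nu,g}(p))\big)\le C\delta_p.
\end{equation}

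It remains to see that $\varphi_{\nu,g}$ is nearly a bijection onto the $\nu$-th block. For $v$ in the block with index $\nu_0$, define the integer
$$
k(v)=\sum_{\nu\in[r]}\sum_{g\ne e}\omega_{(\nu,g)}\big|\varphi_{\nu,g}^{-1}(v)\big|-\sum_{g\ne e}\omega_{(\nu_0,g)}.
$$
By \eqref{dict} and \eqref{lip}, we have $|L(\theta)-\frac1N\sum_vk(v)\theta(v)|\le C\lambda$ for all $\theta$. Take $\theta=\sgn k$ on one block and $\theta=0$ elsewhere; this point lies in $\Theta$. Summing over the blocks yields $\sum_v|k(v)|\le C\lambda N$. So $k(v)=0$ for all but $C\lambda N$ elements $v$.

If $k(v)=0$ and $v$ lies in the $\nu$-th block, Lemma~\ref{weights} shows that $v$ has exactly one preimage under each $\varphi_{\nu,g}$. Hence $\varphi_{\nu,g}$ maps a set of at least $N-C\lambda N$ points injectively into the $\nu$-th block. Extend this restriction to a bijection $p\mapsto(\nu,\pi_{\nu,g}p)$. Together with \eqref{dict}, this proves \eqref{Zclose}.

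We complete the notation by $\pi_{\nu,e}={\rm id}$ and $Z^{\nu,e}=U^\nu$.

\medskip\noindent{\it Step 3: The choice of $\Lambda$.}
Let $Q_0$ be defined like $Q$, with the fields $Z^{\nu,g}$ in place of $M^{\nu,g}$. Each product in \eqref{quadtest} then becomes, up to sign, a product of two coordinates of $U$ from different blocks. Thus
\begin{equation}\label{Q0}
Q_0(\theta)=\frac1N\sum_{\tau=(\nu,g,h)}\omega_\tau\sum_{p\in I}\Big[\theta(1,\pi_{1,h}p)\,\theta(\nu,\pi_{\nu,gh}p)-\theta(1,p)\,\theta(\nu,\pi_{\nu,g}p)\Big].
\end{equation}
By \eqref{rootclose}, \eqref{lip} and \eqref{Zclose},
\begin{equation}\label{QQ0}
|Q(\theta)-Q_0(\theta)|\le C_2(\lambda+\sqrt\eps),\qquad\theta\in[-1,1]^V.
\end{equation}

If $\theta\in\Theta$ and $\nu\ge2$, then $\theta$ is constant on the first block or on the $\nu$-th one. Because the $\pi$'s are permutations, every inner sum in \eqref{Q0} then vanishes. So $Q_0=0$ on $\Theta$. At a point of $\Theta$ where $L=\lambda$, the bounds \eqref{master} and \eqref{QQ0} give
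$$
\Lambda\lambda\le C_1\Lambda\sqrt\eps+C_2(\lambda+\sqrt\eps).
$$
We now fix an integer $\Lambda\ge\max\{1,2C_2\}$ and conclude that $\lambda\le(2C_1+1)\sqrt\eps$. From here on, $\Lambda$ counts as a constant. In particular,
\begin{equation}\label{allclose}
\dist(M^{\nu,g},Z^{\nu,g})\le C\sqrt\eps,\qquad\nu\in[r],\ g\in K.
\end{equation}
Since $\Phi_{Z^{\nu,g}}=\Phi_{U^\nu}$, it follows that $|L|\le C\sqrt\eps$ on all of $[-1,1]^V$. A second use of \eqref{master} and \eqref{QQ0} gives
\begin{equation}\label{Q0small}
Q_0(\theta)\le C\sqrt\eps,\qquad\theta\in[-1,1]^V.
\end{equation}

\medskip\noindent{\it Step 4: The relations.}
After a change of variable in \eqref{Q0}, we have $Q_0(\theta)=\frac1N\sum_p\theta(1,p)\,\ell_p(\theta)$, where
$$
\ell_p(\theta)=\sum_{\tau=(\nu,g,h)}\omega_\tau\Big[\theta\big(\nu,\pi_{\nu,gh}\pi_{1,h}^{-1}p\big)-\theta\big(\nu,\pi_{\nu,g}p\big)\Big].
$$
This linear form has integer coefficients and does not involve the first block. Choose independent uniform signs for $\theta$ outside the first block, and put $\theta(1,p)=\sgn\ell_p(\theta)$. By Jensen's inequality, $\E|\ell_p(\theta)|$ is at least the modulus of each coefficient, hence at least $1$ unless $\ell_p$ is the zero form. So \eqref{Q0small} shows that $\ell_p$ is the zero form for all but $C\sqrt\eps N$ points $p$.

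Let $\ell_p$ be the zero form, and let $v\in V$. The tests whose first term in $\ell_p$ is $\theta(v)$ have the same total weight as those whose second term is $\theta(v)$. By Lemma~\ref{weights}, these two sets of tests coincide. As $v$ was arbitrary, $\pi_{\nu,gh}\pi_{1,h}^{-1}p=\pi_{\nu,g}p$ for every quadratic test.

Write $\pi\approx\pi'$ if two permutations differ at no more than $C\sqrt\eps N$ points. Up to the value of $C$, this relation is transitive and respects products and inverses. We have shown that
$$
\pi_{\nu,gh}\approx\pi_{\nu,g}\pi_{1,h}\qquad\mbox{for }\nu\ge2\mbox{ and }g,h,gh\in K.
$$
Taking $g=e$ gives $\pi_{\nu,h}\approx\pi_{1,h}$. Since $r\ge2$, we deduce that $\pi_{1,gh}\approx\pi_{1,g}\pi_{1,h}$ whenever $g,h,gh\in K$.

Next, $M^{1,j}(p)=M^{1,e}(\bar p)$ holds surely, by (M1). If $\pi_{1,j}p\ne\bar p$, then $Z^{1,j}(p)\ne Z^{1,e}(\bar p)$ with probability $\frac12$. By \eqref{allclose}, there are at most $C\sqrt\eps N$ such points. Define the action $\sigma$ by $\sigma(j)p=\bar p$ and $\sigma(g)=\pi_{1,g}$ for $g\in G\setminus\{j\}$. Then $\pi_{1,g}\approx\sigma(g)$ for every generator $g$. The same follows for $g^{-1}$ from $\pi_{1,g^{-1}}\pi_{1,g}\approx{\rm id}$. Induction on the word length within the ball $K$ now gives
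\begin{equation}\label{pisigma}
\pi_{\nu,w}\approx\sigma(w),\qquad\nu\in[r],\ w\in K.
\end{equation}

Finally, fix a clause $(w_1,\dots,w_k)$, and suppose that $\pi_{l,w_l}p\ne p$ for all $l\le k$. The events $\{Z^{l,w_l}(p)\ne Z^{l,e}(p)\}$ then have probability $\frac12$. They are independent, because they involve different blocks of $U$. So they occur simultaneously with probability at least $2^{-r}$. For $M$ in place of $Z$ this never happens, by (M2). By \eqref{allclose}, there are at most $C\sqrt\eps N$ such points $p$. Combining this with \eqref{pisigma} and summing over the clauses, we get $\df(\sigma)\le C_*\sqrt\eps$ with a computable $C_*$. \qed

\section{Proof of Theorem~\ref{main}}\label{sec-proof}

It suffices to produce some computable gap.

\begin{theorem}[Reformulation of Theorem~\ref{main}]\label{mainnew}
From a Turing machine one can compute an operation $\circ$, an integer $R$ and a rational $\eps\in(0,1]$ such that the following hold.
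\begin{enumerate}
\item[(i)] If the machine halts, then $\liminf_{n\to\infty}\frac1n\log S_n(\circ)\ge R$.
\item[(ii)] In any case, $\Capa(\circ)\le R$.
\item[(iii)] If the machine does not halt, then $\Capa(\circ)\le R-\eps$.
\end{enumerate}
\end{theorem}

Indeed, let $\circ_k$ be the coordinatewise operation on the alphabet $\Sigma^k$. Then $S_n(\circ_k)=S_{kn}(\circ)$. For $k=\lceil\Gamma/\eps\rceil$, the operation $\circ_k$ and the integer $kR$ satisfy Theorem~\ref{main}.

\subsection{Outline of the proof.}\label{sec-outline}

A word will contain a mask word, a source table and a stored table. In the product $x\circ y$, the mask word of $y$ selects half of the cells of the source table of $x$, through the functions $\alpha_\tau$. The contents of these cells are added to a payload carried by $y$. The mask word also selects half of the cells of the stored table of $x$, through the functions $\beta_\tau$, and these are displayed openly.

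In a large weak Sidon set the product essentially determines $y$. If the rate is nearly $R$, the displayed cells must therefore nearly determine the cells that obscure the payload. Apply this to two mask words at once. The stored cells that either of them selects must then hold as much information as the source cells that either of them selects. Counting cells gives $d_\alpha\le d_\beta$ on average, up to an error that is small when the cells are large. This is hypothesis (b) of Proposition~\ref{rigid}. Hypothesis (a) holds because, of the mask word, only the root enters the upper bound on the rate.

Conversely, an action without violations lets us take the stored table to be a permuted copy of the source table. The payload can then be recovered exactly.

\subsection{The operation.}

Take the clause system and $\gamma$ from Lemma~\ref{clauses}, the masks and tests from Section~\ref{sec-masks}, and $\Lambda$ and $C_*$ from Proposition~\ref{rigid}. Put
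\begin{equation}\label{param}
\eps=\Big(\frac{\gamma}{2C_*}\Big)^2,\qquad D=\Big\lceil\frac{4r|K|}{\eps}\Big\rceil,\qquad q=2D\sum_\tau\kappa_\tau,\qquad R=2r+5q.
\end{equation}
We describe words of length $n$ directly; the alphabet $\Sigma$ is the case $n=1$.

A {\it port\/} is a triple $z=(\tau,k,p)$ consisting of a test $\tau$, an index $k\in[\kappa_\tau]$ and a point $p\in I$. Let $\Zcal$ be the set of ports, so that $D|\Zcal|=qn$. A {\it cell\/} is an element of $\Zcal\times\{\pm1\}$, and a {\it table\/} is a map from the cells to $\F_2^D$. A word $x\in\Sigma^n$ consists of
\begin{itemize}
\item a mask word $M_x\in\Mcal^n$;
\item three tables: the {\it source\/} $a_x$, the {\it store\/} $s_x$ and the {\it padding\/} $c_x$, of $2qn$ bits each;
\item a {\it payload\/} $b_x\colon\Zcal\to\F_2^D$, of $qn$ bits.
\end{itemize}
The $i$-th letter of $x$ comprises the $i$-th mask and all entries at ports whose point is $(i,0)$ or $(i,1)$.

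For $M\in\Mcal^n$ and $z=(\tau,k,p)$, put $\alpha_M(z)=\alpha_\tau(M)(p)$ and $\beta_M(z)=\beta_\tau(M)(p)$. For a table $a$, let $a[\alpha_M]$ be the map $z\mapsto a(z,\alpha_M(z))$, and define $a[\beta_M]$ likewise. The operation is
\begin{equation}\label{opdef}
x\circ y=\Big(\rt(M_y),\ a_y,\ c_y,\ s_x[\beta_{M_y}],\ b_y+a_x[\alpha_{M_y}]\Big).
\end{equation}
It acts coordinatewise, since $\alpha_\tau(M)(i,\iota)$ and $\beta_\tau(M)(i,\iota)$ depend only on the $i$-th mask of $M$.

\subsection{Proof of Theorem~\ref{mainnew}(i).}

Suppose that the machine halts. Lemma~\ref{clauses}(i) provides an action on an even number $2n_0$ of points. Let $n$ be a multiple of $n_0$. Taking disjoint copies and relabelling the points, we get an action $\sigma$ on $I$ with $\df(\sigma)=0$ and $\sigma(j)p=\bar p$.

For $u\in\{\pm1\}^V$ define
$$
M(u)^{\nu,g}(p)=u^\nu(\sigma(g)p).
$$
Condition (M1) holds because $\sigma(j)p=\bar p$, and (M2) holds because no point violates a clause. So $M(u)\in\Mcal^n$, and its root is $u$.

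Define a permutation $\Pi$ of $\Zcal$ as follows. It sends $(\tau,k,p)$ to $(\tau,k,\sigma(g)p)$ if $\tau=(\nu,g)$ is linear, and to $(\tau,k,\sigma(h)p)$ if $\tau=(\nu,g,h)$ is quadratic. From \eqref{lintest}, \eqref{quadtest} and $\sigma(gh)=\sigma(g)\sigma(h)$ we see that
\begin{equation}\label{match}
\beta_{M(u)}(z)=\alpha_{M(u)}(\Pi z)\qquad\mbox{for all }u\mbox{ and }z.
\end{equation}

Let $A$ be the set of all words whose mask word is $M(u)$ for some $u$, and whose store is given by $s(z,\cdot)=a(\Pi z,\cdot)$. Here $u$, the source, the padding and the payload are arbitrary. Hence $\log|A|=(2r+5q)n=Rn$.

Let $x,y\in A$. By \eqref{match},
$$
s_x[\beta_{M_y}](z)=a_x[\alpha_{M_y}](\Pi z),\qquad z\in\Zcal.
$$
The fourth component of $x\circ y$ thus determines $a_x[\alpha_{M_y}]$, and the fifth then determines $b_y$. The first three components determine $M_y$, $a_y$, $s_y$ and $c_y$. So $x\circ y$ determines $y$, and every solution of \eqref{sidon} in $A$ has $y=y'$. Therefore $S_n(\circ)\ge2^{Rn}$ whenever $n_0$ divides $n$. Since $S_n(\circ)$ is non-decreasing, (i) follows. \qed

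\subsection{Proof of Theorem~\ref{mainnew}(ii).}\label{sec-upper}

Let $A\subset\Sigma^n$ be a weak Sidon set with $\log|A|\ge(R-1)n$. Let $X$ and $Y$ be independent and uniform on $A$, and put $T=X\circ Y$. Below, ``large $n$'' refers to a threshold that does not depend on $A$.

\begin{lemma}\label{determine}
For large $n$ we have $I(Y;T)\ge\log|A|-3$.
\end{lemma}

\begin{proof}
For each value $t$ of $T$, choose distinct $x,y\in A$ with $x\circ y=t$ and put $E_t=\{x,y\}$. If there is no such pair, put $E_t=\varnothing$. Since $A$ is a weak Sidon set, at least one of the events $\{X=Y\}$, $\{X\in E_T\}$ and $\{Y\in E_T\}$ occurs.

The product depends on $X$ only through $(a_X,s_X)$, which takes at most $2^{4qn}$ values. Given $(a_X,s_X)$ and $Y$, the set $E_T$ is fixed, while $X$ is uniform on the words of $A$ with this source and store. Summing over the possible values of $(a_X,s_X)$ gives
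$$
\P(X\in E_T)\le\frac{2\cdot2^{4qn}}{|A|}\le2\cdot2^{-n}.
$$
Also $\P(X=Y)=1/|A|\le2^{-n}$. Hence $\P(Y\notin E_T)\le3\cdot2^{-n}$. Conditioning on whether $Y\in E_T$, we find
$$
H(Y\,|\,T)\le1+1+3\cdot2^{-n}\,n\log|\Sigma|\le3
$$
for large $n$.
\end{proof}

Write $M=M_Y$. Denote the last two components of $T$ by
$$
T_4=s_X[\beta_M],\qquad T_5=b_Y+a_X[\alpha_M].
$$
The sources $a_X$ and $a_Y$ have the same law. Let $\Delta=2qn-H(a_X)\ge0$ be their entropy deficit. For every deterministic set $J$ of cells, subadditivity gives
\begin{equation}\label{deficit}
H\big(a_X|_J\big)\ge D|J|-\Delta.
\end{equation}

Bounding the last three components of $T$ by their lengths, we get
$$
H(T)\le H(\rt(M))+(2qn-\Delta)+4qn.
$$
Given $Y=y$, the component $T_5$ is a translate of the restriction of $a_X$ to a fixed set of $|\Zcal|$ cells, and the law of $X$ is unchanged. So $H(T\,|\,Y)\ge qn-\Delta$, by \eqref{deficit}. The deficit cancels in the difference, and Lemma~\ref{determine} yields
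\begin{equation}\label{capbound}
\log|A|-3\le I(Y;T)\le H(\rt(M))+5qn.
\end{equation}
Since $H(\rt(M))\le2rn$, we have $\log|A|\le Rn+3$. This proves (ii). \qed

\subsection{Proof of Theorem~\ref{mainnew}(iii).}

Suppose that $\Capa(\circ)>R-\eps$. We show that the machine halts. There are arbitrarily large $n$ with a weak Sidon set $A\subset\Sigma^n$ such that $\log|A|\ge(R-\eps)n$. Take $n$ so large that Section~\ref{sec-upper} applies and $\eps n\ge3$, and keep the notation of that section. Then
\begin{equation}\label{Ilarge}
I(Y;T)\ge(R-2\eps)n.
\end{equation}
We verify the hypotheses of Proposition~\ref{rigid} for $M=M_Y$. By \eqref{capbound} and \eqref{Ilarge}, we have $H(\rt(M))\ge(2r-2\eps)n=(r-\eps)N$. This is (a).

For (b), put
$$
\rho(\mu)=H\big(a_X[\alpha_\mu]\,\big|\,s_X[\beta_\mu]\big),\qquad\mu\in\Mcal^n.
$$
Let $Y_0=(M,a_Y,c_Y)$. As $T$ is a function of $(Y_0,T_4,T_5)$, the chain rule gives
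$$
I(Y;T)\le H(Y_0)+I(Y;T_4\,|\,Y_0)+I(Y;T_5\,|\,Y_0,T_4).
$$
The first term is at most $n\log|\Mcal|+4qn-\Delta$. The second term vanishes, because $T_4$ is a function of $X$ and $Y_0$, and $X$ is independent of $Y$. The third term is at most
$$
H(T_5)-H(T_5\,|\,Y,T_4)\le qn-\E\rho(M).
$$
Comparing with \eqref{Ilarge} and using $R-2\eps\ge5q$, we obtain
\begin{equation}\label{errors}
\Delta+\E\rho(M)\le n\log|\Mcal|\le2r|K|\,n.
\end{equation}
The right side does not depend on $D$.

Now fix $\mu,\widetilde\mu\in\Mcal^n$. Let $J_\alpha$ be the set of all cells $(z,\alpha_\mu(z))$ and $(z,\alpha_{\widetilde\mu}(z))$ with $z\in\Zcal$, and define $J_\beta$ in the same way. By \eqref{ddef},
$$
|J_\alpha|=|\Zcal|+d_\alpha(\mu,\widetilde\mu),\qquad|J_\beta|=|\Zcal|+d_\beta(\mu,\widetilde\mu).
$$
The restriction $a_X|_{J_\alpha}$ carries the same information as the pair $(a_X[\alpha_\mu],a_X[\alpha_{\widetilde\mu}])$, and likewise for $s_X|_{J_\beta}$. With \eqref{deficit}, this gives
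$$
\begin{aligned}
D|J_\alpha|-\Delta&\le H\big(a_X|_{J_\alpha}\big)\le H\big(s_X|_{J_\beta}\big)+H\big(a_X|_{J_\alpha}\,\big|\,s_X|_{J_\beta}\big)\\
&\le D|J_\beta|+\rho(\mu)+\rho(\widetilde\mu).
\end{aligned}
$$
That is,
$$
D\big(d_\alpha(\mu,\widetilde\mu)-d_\beta(\mu,\widetilde\mu)\big)\le\Delta+\rho(\mu)+\rho(\widetilde\mu).
$$
Average over an arbitrary coupling of $M$ with a copy $\widetilde M$. The mean of the right side depends only on the two marginals. By \eqref{errors} and \eqref{param},
$$
\E\big[d_\alpha(M,\widetilde M)-d_\beta(M,\widetilde M)\big]\le\frac{4r|K|\,n}{D}\le\eps n\le\eps N.
$$
This is (b).

Proposition~\ref{rigid} now provides an action $\sigma$ such that $\sigma(j)$ has no fixed points and $\df(\sigma)\le C_*\sqrt\eps=\gamma/2$. By Lemma~\ref{clauses}(ii), the machine halts. This completes the proof of Theorem~\ref{mainnew}, and with it the proof of Theorem~\ref{main}. \qed

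\section{Appendix: quoted results}\label{sec-app}

We write $H$ for Shannon entropy and $I(\cdot\,;\cdot)$ for mutual information, and we use their elementary properties freely. Beyond these, the proof relies on three results.

The first is the undecidability of subgroup tests. It is obtained in \cite{BCLV} by combining the reduction from tailored games to subgroup tests, which is the second main theorem there, with the main theorem of \cite{BCV} (Theorem~7.4 in \cite{BCLV}).

\begin{theorem}[\cite{BCLV,BCV}]\label{BCLV}
From a Turing machine one can compute a finite set $G_0$, a non-empty finite set $K_0\subset F(G_0)$, a family $\mathcal A$ of subsets of $K_0$ and a rational $\gamma\in(0,1]$ with the following properties. For an action $\sigma$ of $F(G_0)$ on a non-empty finite set, call a point $p$ accepted if $\{w\in K_0\colon\sigma(w)p=p\}\in\mathcal A$.
\begin{enumerate}
\item[(i)] If the machine halts, then for some such action all points are accepted.
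\item[(ii)] Otherwise, for every such action, the proportion of points that are not accepted is at least $\gamma$.
\end{enumerate}
\end{theorem}

In \cite{BCLV}, a test is a probability distribution on finitely many challenges. Each challenge accepts or rejects a subgroup according to its intersection with a finite set of words. The value of a finite action is the probability that the stabiliser of a uniform point passes a random challenge. In the halting case some finite action has value $1$. Otherwise all of them have value at most $1-\gamma$, where $\gamma>0$ is computable from the machine. To obtain the form above, let $K_0$ consist of $e$ and all words that occur in the challenges, and let $\mathcal A$ consist of the subsets that pass every challenge of positive probability.

The second is the transportation inequality, in the special case of the uniform distribution on a cube.

\begin{theorem}[Marton \cite{Ma86}]\label{marton}
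Let $V$ be a finite set, and let $W$ be a random element of $\{\pm1\}^V$. Then $W$ can be coupled with a uniform $U\in\{\pm1\}^V$ so that
$$
\E\big|\{v\in V\colon W(v)\ne U(v)\}\big|\le\sqrt{\tfrac{\ln2}{2}\,|V|\,\big(|V|-H(W)\big)}.
$$
\end{theorem}

The third describes Boolean functions that are almost linear. We use the form given in \cite[Sections~2.5 and~9.1]{OD14}.

\begin{theorem}[Friedgut, Kalai and Naor \cite{FKN02}]\label{FKN}
There is an absolute constant $C_0$ with the following property. Let $U$ be uniform on $\{\pm1\}^V$, and let $f\colon\{\pm1\}^V\to\{\pm1\}$ satisfy $\sum_{v\in V}(\E[f(U)U(v)])^2\ge1-\delta$. Then there are $v\in V$ and $\xi\in\{\pm1\}$ with $\P(f(U)\ne\xi U(v))\le C_0\delta$.
\end{theorem}

An integer upper bound for $C_0$ is built into the algorithms of this paper.

\end{document}
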